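\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\widetilde{\lambda}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hz}{\widehat{z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{On-shell Recursion Relation with Contact Boundary Contribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary contribution of a BCFW deformation usually has poles of its
own, and it has to be found by a separate analysis in each theory. We give a
deformation for which it is always a polynomial in the external spinors. The
resulting recursion relation holds for tree amplitudes with five or more legs
in every local four-dimensional theory, with any masses, spins and number of
derivatives. It is a closed formula and needs no ansatz or off-shell current.
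After a finite average, the boundary contribution is exactly a contact term,
which is the part that factorization cannot fix. The remaining pole sum has
the softest high energy behavior among all amplitudes with the same residues.
We check the formula in the $\la\phi^4$ theory and in its extension by a
dimension-six operator.
\end{abstract}

\section{Motivations}

A tree amplitude is a rational function whose residues are products of
amplitudes with fewer legs. The BCFW recursion relation \cite{BCF,BCFW} turns
this fact into a method of calculation. Under the deformation
\begin{equation}
\la_1(z)=\la_1+z\la_2,\qquad \lt_2(z)=\lt_2-z\lt_1 \label{bcfw}
\end{equation}
Cauchy's theorem gives
\begin{equation}
A=R^{\langle1|2]}+B^{\langle1|2]},\qquad
B^{\langle1|2]}=\frac{1}{2\pi i}\oint\frac{dz}{z}A(z), \label{bcfw2}
\end{equation}
where the contour is a large circle. The pole part $R^{\langle1|2]}$ is built
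from lower-point on-shell amplitudes, but the boundary contribution is not
given to us. For gauge theory and gravity it can be made to vanish
\cite{AHK,Cheung}. Feng, Wang, Wang and Zhang \cite{FWWZ} showed that a
recursion relation can survive when it does not vanish. For the $\la\phi^4$
and Yukawa theories they found it from the diagrams that remain at large $z$.
Their analysis is tied to those vertices, and the sub-amplitudes in their
boundary terms carry an off-shell leg.

Later work has gone in three directions. The first is to look for other
deformations with $B=0$. Shifts of many legs \cite{CEK,CST} construct all
massless renormalizable theories, but only a subset of amplitudes once there
are derivative interactions. Massive versions hold under similar power
counting conditions \cite{Ema,Jeong}. Soft theorems extend the range, at the
price of extra infrared input \cite{soft,geom}.

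The second direction is to calculate $B$. It can be written in terms of zeros
of the amplitude \cite{BC}, or reduced by further BCFW deformations
\cite{FZQR,JF,FRZ}. Four such steps suffice in Standard-Model-like theories
\cite{JF}. In general the algorithm leaves polynomials undetermined, together
with some non-polynomial terms that call for other deformations \cite{FRZ}.
The boundary terms of the nonlinear sigma model have recently been obtained
from its hidden zeros \cite{Zhou}.

The third direction gives up the deformation. One adjusts a trial expression
until all factorization limits are right \cite{ZQ}, fits an ansatz to them
\cite{AHDA}, or, for photons, sews contact amplitudes together \cite{BF}. The
recent preprint \cite{SPF} also concerns reconstruction from factorization
without spurious poles. We have not compared with it in detail, and we claim
no priority for reconstruction as such. It is well known that the residues
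determine an amplitude up to contact terms.

Our aim is a single contour argument that reaches this limit in every theory.
We will derive, for $n\ge5$,
\begin{equation}
A=\sum_{\rm channels}\ \sum_{\hx}\ \omega(x,\hx)\sum_{\rm states}
A_L(\hx)\,\frac{1}{P^2-M^2}\,A_R(\hx)+B(x). \label{intro}
\end{equation}
Here $x$ stands for the external spinors and $\hx$ for the deformed spinors at
a pole. The weight $\omega$ is an explicit ratio of determinants which does
not depend on the theory. There are three results.
\begin{enumerate}
\item The boundary contribution $B$ is a polynomial, without any condition on
the large $z$ behavior.
\item After a finite average it is a contact term. This also gives
$B^{\langle1|2]}$ in closed form in every theory, up to the same contact term.
\item No other choice of $n$-point contact terms gives a slower high energy
growth than the averaged pole sum.
\end{enumerate}
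The mathematical idea is classical: our kernel is of Cauchy--Weil type
\cite{Weil}, and $\omega$ is the Bezoutian weight of Kronecker interpolation
\cite{CD}. Bezoutians have been used for the scattering equations in
\cite{SZ}. What is new here, to our knowledge, is the recursion relation
(\ref{intro}) with these three properties.

The paper is organized as follows. In section 2 we define the deformation,
analyze its boundary behavior and write down the recursion relation. In
section 3 we relate the boundary contribution to contact terms and discuss the
high energy behavior. Section 4 contains explicit calculations. Appendix A
proves the facts about kinematics that we use, and Appendix B derives by a
different method the sum rules needed in the examples.

\section{The general local theory}

\subsection{The amplitudes and their poles}

Consider $n\ge5$ particles, of which $\mu$ are massive. A massless particle is
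described by two spinors $\la_i,\lt_i$. For a massive one, $\la_i$ and $\lt_i$
are $2\times2$ matrices with $\det\la_i=\det\lt_i=m_i$ \cite{AHH}. In both
cases $p_i=\la_i\lt_i^T$ and $p_i^2=\det p_i$. We collect all components into
a vector $x\in V=\CC^{4n+4\mu}$. Momentum conservation and the mass conditions
are $c=4+2\mu$ quadratic equations
\begin{equation}
f_a(x)=f_a^\infty(x)-\nu_a=0,\qquad a=1,\dots,c ,
\end{equation}
where $f_a^\infty$ is a quadratic form and $\nu_a$ is zero or a mass. They
define the kinematic space $X$. The equations $f_a^\infty=0$ define a cone
$X^\infty$, which equals $X$ if all particles are massless.

A channel $\kappa=(I,M^2)$ consists of a set $I$ of legs with
$2\le|I|\le n-2$, taken up to complement, and an exchanged squared mass. Its
inverse propagator $s_\kappa=P_I^2-M^2$, with $P_I=\sum_{i\in I}p_i$, is
quartic in $x$. We fix a finite list of channels and put
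$D=\prod_\kappa s_\kappa$. The amplitude $A$ is regarded as a vector of spin
components, and we use only the following properties.
\begin{itemize}
\item[(i)] {\sl Locality.} On $X$ we have $A=N/D$ with $N$ a polynomial.
\item[(ii)] {\sl Factorization.} At generic points of $X\cap\{s_\kappa=0\}$,
the function $s_\kappa A$ equals $Z_\kappa\equiv\sum_{\rm states}A_LA_R$.
Signs and factors of $i$ are included in the state sum.
\item[(iii)] {\sl Covariance} under the Lorentz group and the little groups.
\end{itemize}
These are the standard properties of a tree amplitude at any fixed order of an
effective theory with finitely many particles. Appendix A.2 explains why (i)
holds in the presence of gauge fields.

We choose $N$ of the least possible degree and define the {\sl degree} of the
amplitude by
\begin{equation}
\delta(A)=\deg N-\deg D .
\end{equation}
For a massless amplitude, $\delta$ is twice the mass dimension of its
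kinematic factor. In general the largest spin component grows as
$E^{\delta/2}$ at generic fixed angles (Appendix A.4).

We also need three facts about kinematics, proved in Appendix A. They are the
only place where $n\ge5$ is used.
\begin{itemize}
\item[(G1)] $X$ has pure codimension $c$. The gradients of the $f_a$ are
independent outside a subset of codimension at least two in $X$.
\item[(G2)] On $X$, each $s_\kappa$ vanishes to first order along every
component of its zero set. Different channels have no component in common.
\item[(G3)] $X^\infty$ is irreducible of codimension $c$. At a generic point
the gradients of the $f_a^\infty$ are independent and all $P_I^2$ are nonzero.
\end{itemize}

\subsection{The deformation}

Under a linear deformation, the direction in which the spinors go to infinity
depends on $x$. The leading coefficients of the propagators then depend on $x$
as well, and they become poles of the boundary contribution. We will make the
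directions at infinity independent of $x$. The price is that the deformation
has several branches.

Fix independent constant vectors $e_0,\dots,e_c\in V$, spanning a subspace
$W$, and set
\begin{equation}
x'=x+z\,e_0+\sum_{b=1}^c w_b\,e_b,\qquad f_a(x')=0 . \label{shift}
\end{equation}
The $c$ equations determine the $w_b$ as functions of $z$. All legs are
shifted in both spinors. The solutions form a curve $\Gamma=(x+W)\cap X$.
Writing $\partial_b$ for the derivative along $e_b$, we define
\begin{equation}
\Delta=\det(\partial_bf_a)_{a,b=1}^c,\qquad
J_\kappa=\det(\partial_bF_a)_{a,b=0}^c,\qquad
(F_0,\dots,F_c)=(s_\kappa,f_1,\dots,f_c).
\end{equation}
Note that $\Delta$ is a homogeneous polynomial of degree $c$ on $V$.

We require that $W\cap X^\infty$ consist of $2^c$ lines, spanned by vectors
$y_r\in e_0+{\rm span}(e_1,\dots,e_c)$ such that
\begin{equation}
\Delta(y_r)\neq0,\qquad P_I^2(y_r)\neq0\quad\mbox{for all $r$ and $I$}.
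\label{ref}
\end{equation}
By (G3) and the theorems of Bertini and B\'ezout, a generic choice of the
$e_b$ does this. The choice is made once, and it does not depend on $x$ or on
the interactions.

\head{The points on the curve:}
For generic $x\in X$ the following hold.
\begin{itemize}
\item[(a)] The $c\times(c+1)$ matrix $\partial_bf_a$ has rank $c$ everywhere
on $\Gamma$, so $\Gamma$ is smooth.
\item[(b)] $\Gamma$ has $2^c$ points with $z=0$. At each of them $\Delta\ne0$
and $D\neq0$.
\item[(c)] The set $S_\kappa=\Gamma\cap\{s_\kappa=0\}$ has $4\cdot2^c$ points.
At each of them $J_\kappa\neq0$, the other inverse propagators are nonzero,
and (ii) applies.
\end{itemize}
To see this, let $W'={\rm span}(e_1,\dots,e_c)$. The three sets are fibers of
the linear projections
\[
X\to V/W,\qquad X\to V/W',\qquad X\cap\{s_\kappa=0\}\to V/W .
\]
By our requirement on $W$, the equations for the last two have no solutions at
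infinity. Their fibers are therefore finite and have the stated sizes, counted
with multiplicity. Since $\dim X=\dim V/W'$, every component of $X$ dominates
$V/W'$ and $V/W$, so a generic $x$ gives generic fibers.

A generic fiber misses any subset whose dimension is less than that of the
target. By (G1) and (G2), this covers the points where the gradients of the
defining equations are dependent, the zeros of $D$ in (b), and the
intersections of channels and exceptions to (ii) in (c). Finally, by Sard's
theorem a generic fiber contains no critical point of the projection. This is
the rank condition in (a), $\Delta\neq0$ in (b) and $J_\kappa\ne0$ in (c).

\subsection{The boundary behavior and recursion relation}

Let $x_r(z)$, $r=1,\dots,2^c$, be the branches of (\ref{shift}). We sum over
them with a weight, and consider
\begin{equation}
B(x)=\frac{1}{2\pi i}\oint\frac{dz}{z}\sum_rK(x,x_r(z))\,A(x_r(z)),\qquad
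K(x,x')=\frac{\Delta\big(\frac{x+x'}{2}\big)}{\Delta(x')} , \label{Bdef}
\end{equation}
on a large circle. By the residue theorem, $B$ is the sum of the residues at
finite points of $\Gamma$ of the one-form
\begin{equation}
\Omega=A(x')\,\Delta\Big(\frac{x+x'}{2}\Big)\,\frac{\sigma}{z},\qquad
\sigma=\frac{dz}{\Delta(x')} .
\end{equation}
The form $\sigma$ has no pole on $\Gamma$. Indeed, by (a) the signed maximal
minors of $\partial_bf_a$ form a nowhere vanishing tangent vector $t$, with
$dz(t)=\Delta$ and $ds_\kappa(t)=J_\kappa$. Thus $\sigma(t)=1$, and near
$S_\kappa$ we may write $\sigma=ds_\kappa/J_\kappa$. So there are only three
kinds of contributions to examine.

\head{The points with $z=0$:}
One of them is $x$ itself. There $K=1$ and the residue is $A(x)$. Let
$x'\neq x$ be another. Because $f_a$ is quadratic,
\begin{equation}
0=f_a(x')-f_a(x)=\sum_{b=1}^cw_b\,\partial_bf_a\Big(\frac{x+x'}{2}\Big).
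\end{equation}
The matrix on the right has the nonzero null vector $w$, so $K(x,x')=0$. By
(b) the pole of $1/z$ is simple and $A$ is finite. Hence these points
contribute nothing.

\head{The physical poles:}
At $\hx\in S_\kappa$, with coordinates $(\hz,\widehat w)$, we use
$\sigma=ds_\kappa/J_\kappa$ and (ii) to find
\begin{equation}
-{\rm Res}_{\hx}\,\Omega=\omega_\kappa(x,\hx)\,\frac{Z_\kappa(\hx)}{s_\kappa(x)},
\qquad
\omega_\kappa(x,\hx)=-\frac{s_\kappa(x)\,\Delta\big(\frac{x+\hx}{2}\big)}
{\hz\,J_\kappa(\hx)} . \label{omega}
\end{equation}
The weight has a second useful form. Let
$G_{ab}=\int_0^1d\tau\,\partial_bF_a\big(x+\tau(\hx-x)\big)$, with
$a,b=0,\dots,c$. This matrix maps $(\hz,\widehat w)$ to
$F(\hx)-F(x)=(-s_\kappa(x),0,\dots,0)$. Cramer's rule gives
$\hz\det G=-s_\kappa(x)\Delta(\frac{x+\hx}{2})$, and therefore
\begin{equation}
\omega_\kappa=\frac{\det G}{J_\kappa(\hx)} . \label{omega2}
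\end{equation}

\head{The boundary:}
For small $\xi\in V$ and $u\in\CC$, consider the equations
\begin{equation}
f_a^\infty(y)=u^2\nu_a,\qquad y=\xi+e_0+\sum_{b=1}^cv_be_b .
\end{equation}
At $\xi=0$, $u=0$ they are solved by $y_r$, and their Jacobian with respect to
$v$ is $\Delta(y_r)\neq0$. By the implicit function theorem there is a
solution $y_r(\xi,u)$, holomorphic near the origin of $V\times\CC$. This
function does not involve $x$. For large $z$ the $2^c$ branches of
(\ref{shift}) are
\begin{equation}
x_r(z)=z\,y_r(x/z,1/z).
\end{equation}
Introduce the polynomials $N^h(y,u)=u^{\deg N}N(y/u)$ and
$D^h(y,u)=u^{\deg D}D(y/u)$. Since $\Delta$ is homogeneous, we get
\begin{equation}
K(x,x_r)A(x_r)=z^\delta\,\Phi_r(x/z,1/z),\qquad
\Phi_r(\xi,u)=\frac{\Delta\big(\frac{\xi+y}{2}\big)}{\Delta(y)}\,
\frac{N^h(y,u)}{D^h(y,u)}\bigg|_{y=y_r(\xi,u)} .
\end{equation}
At the origin the denominator is $\Delta(y_r)\prod_\kappa P_I^2(y_r)$, a
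nonzero constant by (\ref{ref}). So $\Phi_r$ has a Taylor series in $(\xi,u)$.
The integral (\ref{Bdef}) picks out its terms of total degree $\delta$:
\begin{equation}
B(x)=\frac{1}{\delta!}\sum_r\frac{d^\delta}{du^\delta}\,\Phi_r(ux,u)\bigg|_{u=0}
\quad(\delta\ge0),\qquad B=0\quad(\delta<0). \label{Bpoly}
\end{equation}
This is a polynomial in $x$. Adding the three contributions, we obtain the
recursion relation.

\head{Result 1.}
{\sl Let $n\ge5$, let $A$ satisfy {\rm (i)} and {\rm (ii)}, and let the $e_b$
be chosen as in section 2.2. For generic $x\in X$,
\begin{equation}
A=R+B,\qquad
R(x)=\sum_\kappa\sum_{\hx\in S_\kappa}\omega_\kappa(x,\hx)
\sum_{\rm states}A_L(\hx)\,\frac{1}{P_I^2-M^2}\,A_R(\hx), \label{main}
\end{equation}
where $B$ is the polynomial {\rm(\ref{Bpoly})}, of degree at most $\delta(A)$.}

\medskip
In particular $R=A-B$ is a rational function with no spurious poles, although
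its individual terms are algebraic. Only on-shell amplitudes enter it. For
massless external particles there are $64$ terms in each channel, for any $n$
and any number of derivatives. If such an amplitude has a definite dimension,
$\Phi_r$ does not depend on $u$ and $B$ is homogeneous. For $\delta=0$ it is
just the mean value at the reference points,
\begin{equation}
B=\frac1{16}\sum_{r=1}^{16}A(y_r). \label{mean}
\end{equation}

\section{Boundary contribution and contact terms}

\subsection{Restoring the symmetries}

The vectors $e_b$ break Lorentz and little group covariance, so $B$ is not yet
a contact term. Result 1 tells us that the breaking is confined to a
finite-dimensional space, and this lets us remove it. Consider the compact
group
\begin{equation}
H=SU(2)\times SU(2)\times U(1)^{n-\mu}\times SU(2)^\mu ,
\end{equation}
whose complexification is the product of the complex Lorentz and little
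groups. Permutations of identical particles and compact internal symmetries
may be included. The group acts linearly on $V$ and preserves $X$. It acts on
functions by $(h\cdot F)(x)=\rho(h)F(h^{-1}x)$, where $\rho$ is the
representation carried by the external states. Property (iii) says that
$h\cdot A=A$.

Let ${\cal P}_\delta$ be the space of polynomials on $X$ of degree at most
$\delta$, with the same components as $A$. Its invariant subspace
${\cal C}_\delta$ is the space of {\sl contact terms}. These are the on-shell
form of local $n$-point operators; see for example \cite{SW,DKMSW}.

The Haar average $\Pi$ projects ${\cal P}_\delta$ onto ${\cal C}_\delta$. It
lies in the convex hull of the operators $h$ on this finite-dimensional space.
Hence there are finitely many $h_j\in H$ and weights $\gamma_j$ such that
\begin{equation}
\Pi=\sum_j\gamma_jh_j\ \ \mbox{on }{\cal P}_\delta,\qquad\sum_j\gamma_j=1 .
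\end{equation}
One can take roots of unity for each $U(1)$. For each $SU(2)$ one can take
Euler angles, with two of them equally spaced and Gauss--Legendre nodes for
the cosine of the third. Any upper bound on $\delta$, such as naive power
counting, tells us how many nodes are enough.

We now define
\begin{equation}
R^{\rm sym}=\sum_j\gamma_j\,h_j\cdot R . \label{Rsym}
\end{equation}
Since the residues are covariant, $h_j\cdot R$ is simply the pole sum
(\ref{main}) with $e_b$ replaced by $h_je_b$. Applying $\sum_j\gamma_jh_j$ to
$A=R+B$ gives $A=R^{\rm sym}+\Pi B$. In particular $R^{\rm sym}$ is covariant
and does not depend on the choice of nodes.

\head{Result 2.}
{\sl If $n\geq5$ and $A$ satisfies {\rm(i)--(iii)}, then
\begin{equation}
A=R^{\rm sym}+C,\qquad C=\Pi B\in{\cal C}_{\delta(A)} . \label{contact}
\end{equation}
The boundary contribution of the BCFW deformation {\rm(\ref{bcfw})} is
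\begin{equation}
B^{\langle1|2]}=R^{\rm sym}-R^{\langle1|2]}+C , \label{Bbcfw}
\end{equation}
where the first two terms contain only lower-point on-shell amplitudes.}

\medskip
Equation (\ref{Bbcfw}) follows by comparing (\ref{contact}) with
(\ref{bcfw2}), and it holds in the same form for any other shift. It extends
the result of \cite{FWWZ} from two theories to all local ones.

The remainder $C$ cannot be reduced further. Adding any element of
${\cal C}_\delta$ to $A$ preserves (i)--(iii), the residues and the bound
$\delta$ on the degree. If ${\cal C}_\delta=0$, then $A=R^{\rm sym}$.
Otherwise exactly $\dim{\cal C}_\delta$ numbers must be supplied. They can be
taken as the definition of the $n$-point couplings, or fixed by that many
suitable values of the amplitude. A change of the $e_b$ shifts $R^{\rm sym}$
by a contact term, so it only redefines these couplings. Starting from the
three- and four-point amplitudes, (\ref{contact}) thus generates the whole
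tree-level S-matrix.

\subsection{The high energy behavior}

For massive particles with spin, one often wants the contact terms that cancel
as much of the high energy growth as possible. This is usually done by solving
for the coefficients of an ansatz, as in the four-point analysis of \cite{BH}.
For $n\ge5$ the recursion relation makes the best choice by itself.

The reason is that $R$ depends on the residues only. Let $A'=N'/D$ be any
function satisfying (i) and (ii) with the same $Z_\kappa$ as $A$. Result 1
applied to $A'$ gives $R=A'-B'$ with the {\sl same} $R$, and with
$\deg B'\le\delta(A')$. The numerator $N'-DB'$ of $R$ then has degree at most
$\deg N'$, so $\delta(R)\le\delta(A')$. The group $H$ acts linearly and leaves
$D$ unchanged on $X$, so the average (\ref{Rsym}) cannot raise the degree.
Finally, $R^{\rm sym}=A-C$ satisfies (i)--(iii). We have shown the following.

\head{Result 3.}
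{\sl Let $n\geq5$, and let the $Z_\kappa$ be the residues of an amplitude
satisfying {\rm(i)--(iii)}. Then $R^{\rm sym}$ is such an amplitude, and
\begin{equation}
\delta(R^{\rm sym})\le\delta(A')
\end{equation}
for every local $A'$ with these residues. Any other covariant amplitude
attaining this minimum $\delta_{\min}$ differs from $R^{\rm sym}$ by an
element of ${\cal C}_{\delta_{\min}}$.}

\medskip
The last sentence is Result 2 applied to that amplitude. Note that the minimum
refers to the largest spin component, with the lower-point amplitudes held
fixed.

\section{Explicit calculations}

\subsection{The simplest kernels}

{\bf No constraint:} Formally setting $c=0$ describes a linear shift, with
$\Delta=1$ and $\omega=-s(0)/(\hz\,s'(\hz))$. If $s(z)$ is linear, then
$\omega=1$, which is the BCFW weight. If it is quadratic with roots $z_\pm$,
then $\omega_\pm=z_\mp/(z_\mp-z_\pm)$, in agreement with \cite{CST}.

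\head{One constraint:}
Take $x=(p_+,p_-)$ with $p_+p_-=m^2$, and $e_0=(1,0)$, $e_1=(1,-1)$. Then
$\Delta(x')=p'_--p'_+$ and
\[
z=(p_+'-p_+)\Big(1-\frac{m^2}{p_+p_+'}\Big),\qquad
\Delta\Big(\frac{x+x'}{2}\Big)=-\frac{p_++p_+'}{2}\Big(1-\frac{m^2}{p_+p_+'}\Big).
\]
The second zero of $z$ cancels, as it should. With $\sigma=-dp_+'/p_+'$ we
find
\begin{equation}
K\,\frac{dz}{z}=\frac{p_+'+p_+}{2(p_+'-p_+)}\,\frac{dp_+'}{p_+'} .
\end{equation}
This is the Schwarz kernel. For a function that is finite at $p_+=0$ and
$p_+=\infty$, it gives the mean of these two values as the boundary term, in
agreement with (\ref{Bpoly}).

\subsection{The $\la\phi^4$ theory}

We consider ordered amplitudes with $A_4=g\equiv-i\la$, and write
$s_{ij\dots}=(p_i+p_j+\dots)^2$. For $n\ge6$ we have $\delta=2(4-n)<0$, so
Result 1 predicts $A=R$. To check this we use the sum rule
\begin{equation}
\sum_{\kappa\in T}\ \sum_{\hx\in S_\kappa}\omega_\kappa(x,\hx)
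\prod_{\kappa'\in T\setminus\{\kappa\}}\frac{s_{\kappa'}(x)}{s_{\kappa'}(\hx)}=1 ,
\label{sum1}
\end{equation}
derived in Appendix B for any nonempty set $T$ of channels. It takes the place
of the identity $\sum_i\prod_{j\ne i}(1-z_i/z_j)^{-1}=1$ used in \cite{FWWZ}.

\head{Six-point amplitudes:}
There are three channels, each with $Z_\kappa=g^2$. By (\ref{sum1}) the
weights in each channel add up to one, so
\begin{equation}
R=g^2\Big(\frac1{s_{123}}+\frac1{s_{234}}+\frac1{s_{345}}\Big),
\end{equation}
which is the sum of the three Feynman diagrams.

\head{Eight-point amplitudes:}
Now $Z_\kappa=g^3\sum_{\kappa'}1/s_{\kappa'}$, summed over the three channels
compatible with $\kappa$. Each of the twelve compatible pairs occurs twice in
$R$, and (\ref{sum1}) combines the two terms:
\begin{equation}
\sum_{\hx\in S_\kappa}\frac{g^3\,\omega_\kappa}{s_\kappa(x)s_{\kappa'}(\hx)}
+\sum_{\hx\in S_{\kappa'}}\frac{g^3\,\omega_{\kappa'}}{s_\kappa(\hx)s_{\kappa'}(x)}
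=\frac{g^3}{s_\kappa(x)s_{\kappa'}(x)} .
\end{equation}
We recover the twelve Feynman diagrams. For any $n$, the same check works with
$T$ the set of propagators of a diagram.

The massless Yukawa theory of \cite{FWWZ} also has $\delta=2(4-n)$, so $B=0$
for all helicities when $n\ge5$. These two theories are already covered by
linear shifts of many legs \cite{CEK,CST}. In the next example a contact term
is present, and power counting no longer removes the boundary contribution.

\subsection{Adding a dimension-six operator}

Let the ordered four-point vertex be $g+\beta s_{13}$, and add a constant
six-point vertex $g_6$. The part of the six-point amplitude with $\delta=0$ is
\begin{equation}
A=g\beta\Big(\frac{s_{13}+s_{46}}{s_{123}}+\frac{s_{24}+s_{15}}{s_{234}}
+\frac{s_{35}+s_{26}}{s_{345}}\Big)+g_6 . \label{dim6}
\end{equation}

\head{The $\langle1|2]$ shifting:}
With $q=\la_2\lt_1^T$, the constant term at large $z$ is
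\begin{equation}
B^{\langle1|2]}=g\beta\Big(\frac{s_{13}+s_{46}}{s_{123}}
+\frac{q\cdot(p_4-p_5)}{q\cdot(p_3+p_4)}
+\frac{s_{35}+s_{26}}{s_{345}}\Big)+g_6 .
\end{equation}
It contains two physical poles and a spurious one.

\head{The deformation (\ref{shift}):}
Each residue is a homogeneous quartic polynomial in the spinors, for instance
$Z_{123}=g\beta(s_{13}+s_{46})$. For any such polynomial $Z$, Appendix B gives
\begin{equation}
\sum_{\hx\in S_\kappa}\omega_\kappa\,\frac{Z(\hx)}{s_\kappa(x)}
=\frac{Z(x)}{s_\kappa(x)}-\frac1{16}\sum_r\frac{Z(y_r)}{s_\kappa(y_r)} .
\label{sum2}
\end{equation}
Adding the three channels, we find $R=A-\frac1{16}\sum_rA(y_r)$, in which
$g_6$ cancels. This confirms (\ref{mean}). The whole boundary contribution is
now a constant, namely a redefinition of $g_6$.

\section{Conclusion}

We have given an on-shell recursion relation for tree amplitudes with at least
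five legs in any local four-dimensional theory. Its directions at infinity are
fixed, and for this reason its boundary contribution is a polynomial. After
averaging, only the contact terms remain to be specified, and setting them to
zero gives the softest amplitude with the prescribed residues.

There are some limitations. The three- and four-point amplitudes are input,
and we have assumed that an amplitude with the given residues exists. The
formula also has many terms, especially with massive legs and after the
average, so we do not claim that it is faster than a linear shift when one is
available.

It would be useful to find special subspaces $W$ for which the curve $\Gamma$
simplifies. Another question is the extension to higher dimensions. With
polarization vectors the constraints are again quadratic, but gauge invariance
cannot be restored by averaging over a compact group.

\appendix

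\section{The kinematic space}

Related statements for massless kinematics appear in \cite{NR,Sung}. We give a
proof that covers arbitrary masses, using standard facts from
\cite{Hartshorne}.

\subsection{Preliminaries}

Let $Y_i$ be the space of spinors of leg $i$, with the mass conditions imposed
if the leg is massive. It is smooth and irreducible. Let $Y_i^\infty$ be given
by the same equations with $m_i$ set to zero; it is also irreducible. Then $X$
and $X^\infty$ are cut out of $Y=\prod_iY_i$ and $Y^\infty=\prod_iY_i^\infty$
by the four equations $\sum_ip_i=0$.

Where $p_i\ne0$, both $Y_i$ and $Y_i^\infty$ are smooth. The allowed variations
of $p_i$ there form the hyperplane $p_i^\perp$, since Lorentz transformations
already generate it. Let $U_{ij}$ be the open set where $p_i$ and $p_j$ are
linearly independent. On it $p_i^\perp+p_j^\perp=\CC^4$, so $p_i+p_j$ is a
submersion. Forgetting legs $i$ and $j$ therefore gives a smooth morphism
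\begin{equation}
\pi_{ij}:X\cap U_{ij}\to\prod_{k\neq i,j}Y_k ,
\end{equation}
and similarly for $X^\infty$. In other words, the other legs can be varied
freely. Such a map is open, and taking preimages preserves codimension.

The condition $p_i=0$ has codimension at least two in $Y_i$. So does the
condition that $p_i$ be a nonzero multiple of a given vector. Hence $\ell$
momenta are mutually parallel in codimension at least $2(\ell-1)$, where a
zero momentum counts as parallel to all others. The same two conditions on
$Y_i^\infty$ have codimensions at least one and two, respectively.

\subsection{Proof of (G1) and (G2)}

{\bf (G1):} We claim that $X\setminus U_{ij}$ has codimension at least six in
$Y$. Since $n\ge5$, we can choose three further legs. If two of them, $k$ and
$l$, have independent momenta, then $\pi_{kl}$ shows that momentum
conservation and $p_i\parallel p_j$ have codimension at least $4+2$. Otherwise
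the three momenta are mutually parallel, and together with $p_i\parallel p_j$
this again gives at least $4+2$.

Every component of $X$ has codimension at most four in $Y$, so it meets
$U_{ij}$. There the gradients are independent. This proves (G1), and it shows
that $X\setminus U_{ij}$ has codimension at least two in $X$.

It follows that $X$ is a complete intersection which is smooth in codimension
one, and hence normal. A rational function that is regular outside codimension
two is then a polynomial. This gives property (i) from Feynman rules whose
propagators have simple poles and polynomial numerators. Each channel occurs
at most once in a diagram, so the only denominators of $DA$ are brackets with
the reference spinors of the polarizations. By gauge invariance we may change
these spinors. So $DA$ is regular wherever all massless momenta are nonzero,
which is outside codimension two.

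\head{(G2):}
Let $\Sigma$ be a component of $X\cap\{s_\kappa=0\}$. Its generic point lies
in all the $U_{ij}$. Using two legs outside $I$ to conserve momentum and
varying two legs inside $I$, we see that $P_I$ is a submersion there. Thus
$\Sigma$ has codimension one, while $P_I=0$ has codimension four. Hence
$ds_\kappa=2P_I\cdot dP_I\ne0$ at the generic point of $\Sigma$.

Suppose that $\Sigma$ also belongs to another channel $\kappa'=(I',M'^2)$. If
$I'$ is $I$ or its complement, then $M'^2\neq M^2$ and the zero sets are
disjoint. Otherwise, $I$ and $I'$ divide the legs into four classes, and one
class contains two legs $i,j$ because $n\geq5$. Passing to complements, we may
assume $i,j\notin I\cup I'$. Exchanging $\kappa$ and $\kappa'$ if necessary,
there is a leg $k\in I'\setminus I$.

Now vary leg $k$ and compensate with $i,j$. This leaves $s_\kappa$ unchanged,
so we stay on $\Sigma$ and $s_{\kappa'}$ is unchanged too. Therefore $P_{I'}$
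is orthogonal to $p_k^\perp$, which means
$P_{I'\setminus\{k\}}\in\CC\,p_k$. If $I'\setminus\{k\}$ is a single leg $l$,
this is impossible in $U_{kl}$. If it has more legs, its momentum can be
varied freely at fixed $p_k$, and the condition has codimension three. In both
cases we have a contradiction.

\subsection{Proof of (G3)}

Consider the points of $X^\infty$ that lie in no $U_{ij}$, and suppose that
exactly $\ell$ momenta are nonzero. Momentum conservation excludes $\ell=1$.
The codimension in $Y^\infty$ is at least $n$ for $\ell=0$, and at least
$(n-\ell)+2(\ell-1)$ for $\ell\ge2$. Both numbers are at least five. Every
component of $X^\infty$ has codimension at most four, so it meets some
$U_{ij}$, and its codimension is exactly four.

Since $\pi_{ij}$ is open, the other legs are generic at a generic point of the
component. So the component meets $U_{kl}$ for every pair $k,l$ disjoint from
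$i,j$. For $n\ge5$ any two pairs are linked by a chain of such steps, and
therefore each component meets every $U_{kl}$.

A generic fiber of $\pi_{12}$ consists of the spinors with $p_1+p_2=Q$, where
$Q^2\ne0$. It is a single orbit of a connected group, the stabilizer of $Q$
times the two complex little groups, so it is irreducible. Two distinct
components would give two disjoint nonempty open subsets of this fiber. Hence
$X^\infty$ is irreducible.

At a generic point all momenta are nonzero and $p_1,p_2$ are independent, so
the gradients of the $f_a^\infty$ are independent. Choosing $i,j\notin I$
shows that the legs in $I$ are generic, so $P_I^2\neq0$.

\subsection{The meaning of the degree}

By (G3) the $f_a^\infty$ define a generically reduced complete intersection,
so they generate a radical ideal. Suppose that the top-degree part $N^\infty$
of $N$ vanished on $X^\infty$. Then $N^\infty=\sum_ak_af_a^\infty$ with
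homogeneous $k_a$, and $N-\sum_ak_af_a$ would be a numerator of lower degree.
So for a numerator of least degree, $N^\infty/D^\infty$ is a nonzero function
on $X^\infty$. Whenever $z\to\infty$ and $x/z$ tends to a generic
$y\in X^\infty$, we have
\begin{equation}
z^{-\delta}A(x)\to N^\infty(y)/D^\infty(y)\neq0 .
\end{equation}
The physical limit at fixed angles and spin axes has $z=\sqrt E$, and its
limit points $y$ are the real points $\lt_i=\pm\overline{\la}_i$. These
include smooth points of the irreducible variety $X^\infty$, so they are
Zariski dense in it. Thus $\delta/2$ is the exponent of the growth with energy
at generic angles and spin axes.

\section{Sum rules for the weights}

In this appendix we derive (\ref{sum1}) and (\ref{sum2}) without using
Result 1. We need the Euler--Jacobi theorem \cite{CD}. Let $F_0,\dots,F_c$ be
polynomials of degrees $d_a$ on $\CC^{c+1}$, with simple common zeros and
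Jacobian $J$. Assume that their top-degree parts vanish together only at the
origin. Then the sum of $k/J$ over the zeros vanishes for every polynomial $k$
with $\deg k<\sum_a(d_a-1)$. If $\deg k=\sum_a(d_a-1)$, the sum depends only
on the top-degree parts of $k$ and the $F_a$.

For a polynomial $Z$, let $J_Z$ and $G_Z$ be defined like $J_\kappa$ and $G$,
with $Z$ in place of $s_\kappa$. We regard them as polynomials in
$(\hz,\widehat w)$. The $\tau$ integral divides the top-degree part of each
row by the degree of the corresponding polynomial. So $\det G_Z$ and
$J_Z/(2^c\deg Z)$ agree in degree $c+\deg Z-1$, the highest that occurs. For
$\hx\in\Gamma$, Cramer's rule gives
\begin{equation}
\hz\,\det G_Z=\big(Z(\hx)-Z(x)\big)\,\Delta\Big(\frac{x+\hx}{2}\Big).
\label{cramer}
\end{equation}

\head{The first sum rule:}
Take $Z=\prod_{\kappa\in T}s_\kappa$. The system $Z=f_a=0$ has $2^c\deg Z$
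solutions on $x+W$, so the theorem gives $\sum\det G_Z/J_Z=1$. At a point of
$S_\kappa$ we have $J_Z=J_\kappa\prod_{\kappa'\ne\kappa}s_{\kappa'}(\hx)$.
Together with (\ref{cramer}) and (\ref{omega}), this is (\ref{sum1}).

\head{The second sum rule:}
Take massless kinematics, $M=0$, and $Z$ homogeneous of degree four. Comparing
(\ref{cramer}) with (\ref{omega}) gives
\begin{equation}
\sum_{\hx\in S_\kappa}\omega_\kappa\big(Z(\hx)-Z(x)\big)
=-s_\kappa(x)\sum_{\hx\in S_\kappa}\frac{\det G_Z}{J_\kappa} .
\end{equation}
The last sum depends only on top-degree parts. We may therefore evaluate it on
the system $s_\kappa=1$, $f_a=0$ on $W$ itself, with numerator $J_Z/64$. This
system has four solutions on each line $\CC y_r$. At each of them
$J_Z/J_\kappa$ is the ratio of the derivatives of $Z$ and $s_\kappa$ along the
line, which is $Z(y_r)/s_\kappa(y_r)$. The sum is thus
$\frac1{16}\sum_rZ(y_r)/s_\kappa(y_r)$. Using $\sum\omega_\kappa=1$, we obtain
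(\ref{sum2}).

\end{document}
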